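\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Top}{top}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\md}{mod}
\newcommand{\smd}{\operatorname{\underline{mod}}}
\newcommand{\sHom}{\operatorname{\underline{Hom}}}
\newcommand{\sEnd}{\operatorname{\underline{End}}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}
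\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title[Stable equivalences between representation-finite algebras]{The liftability question for stable equivalences between representation-finite algebras over perfect fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G10, 16G70, 18G65}
\keywords{Liftability question, representation-finite algebra, node, stable equivalence of Morita type, standard derived equivalence}

\begin{document}

\begin{abstract}
Over an algebraically closed field, stable equivalences between representation-finite self-injective algebras with no block of Loewy length at most $2$ are known to lift to standard derived equivalences. We remove self-injectivity and allow any perfect field: every stable equivalence between representation-finite algebras without nodes and semisimple blocks is of Morita type and lifts to a standard derived equivalence. When nodes are allowed, a stable equivalence lifts if and only if it commutes with the loop functor. The statement fails over every imperfect field. The proof does not use the classification of representation-finite self-injective algebras.
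\end{abstract}

\maketitle

\section{Introduction}

Except in Appendix A, $k$ denotes a perfect field. Algebras and modules are finite-dimensional over $k$, modules are left modules, and all functors are $k$-linear. We write $\md A$ for the module category of an algebra $A$ and $\smd A$ for its quotient by the maps factoring through projectives. The loop functor, the Auslander--Reiten translation and the Nakayama functor are denoted by $\Omega$, $\tau$ and $\nu$. An \emph{RFS algebra} is a representation-finite self-injective algebra without semisimple blocks.

A stable equivalence $\smd A\to\smd B$ is \emph{of Morita type} if it is induced by $N\otimes_A-$, where ${}_BN_A$ and ${}_AM_B$ are bimodules, projective on each side, such that $M\otimes_BN\cong A\oplus P$ and $N\otimes_AM\cong B\oplus Q$ for projective bimodules $P$ and $Q$. A derived equivalence is \emph{standard} if it is given by a two-sided tilting complex. A derived equivalence between self-injective algebras induces a stable equivalence, which is of Morita type in the standard case \cite[Corollary 5.5]{Ric}. For other algebras we use the following notions of Hu and Xi.

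\begin{Def}[\cite{HX1,HX2}]\label{def-lift}
A derived equivalence $\Theta:D^b(A)\to D^b(B)$ is \emph{almost $\nu$-stable} if the radical complexes of projectives $\Theta^{-1}(B)$ and $\Theta(A)$ lie in degrees $\le0$ and $\ge0$ respectively, and for each of them the additive closure of the terms in nonzero degrees is stable under $\nu$. Such a $\Theta$ induces a stable equivalence $\overline\Theta$. A stable equivalence \emph{lifts to a derived equivalence} if it is isomorphic to a composite of functors $\overline\Theta$ and their quasi-inverses. It \emph{lifts to a standard derived equivalence} if all the $\Theta$ can be chosen standard.
\end{Def}

For self-injective algebras this is the usual notion of lifting. In general, a stable equivalence which lifts to a standard derived equivalence is of Morita type; see \cite[Theorem 5.3]{HX1} and \cite[Section 2.2]{HX2}. The \emph{Frobenius part} of $A$ is $eAe$, where $\add Ae$ consists of the modules $P$ with $\nu^iP$ projective for all $i\ge0$. The algebra $A$ is \emph{Frobenius-finite} if its Frobenius part is representation-finite. The strongest lifting results known to us in finite type are the following.

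\begin{Thm}\label{known}
Let $k$ be algebraically closed.
\begin{enumerate}
\item {\rm(\cite{As2,Dug,LL})} Every stable equivalence between RFS algebras without blocks of Loewy length $2$ lifts to a standard derived equivalence.
\item {\rm(\cite[Theorem 1.1]{HX2})} Every stable equivalence of Morita type between Frobenius-finite algebras without semisimple blocks lifts to a derived equivalence.
\end{enumerate}
\end{Thm}

Part (1) answers a question of Asashiba, who proved it for most standard algebras \cite{As2}. The other standard cases are due to Dugas \cite{Dug}; see also \cite{CKL}. Li and Liu \cite{LL} settled the nonstandard case, repaired the argument in the standard case, and observed that Loewy length $2$ has to be excluded. These proofs go through the list of representatives in Asashiba's derived classification \cite{As1}. Part (2) depends on part (1), and it assumes that the equivalence is already given by bimodules. The criteria of Dugas and Mart\'inez-Villa \cite{DMV} and of Nitsche \cite{Nit} for being of Morita type also start from a bimodule. This leaves the general problem.

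\medskip
\noindent\emph{The liftability question in finite type}: Which stable equivalences between representation-finite algebras are of Morita type, and which lift to standard derived equivalences?
\medskip

Recall that a \emph{node} is a simple module, neither projective nor injective, such that the almost split sequence starting at it has a projective middle term. Let $\cV_A\subseteq\smd A$ be the additive closure of the indecomposable nonprojective modules $U$ such that the almost split sequence ending at $U$ has a projective middle term. Our main result is a complete answer over perfect fields.

\begin{Thm}\label{main}
Let $A$ and $B$ be representation-finite algebras without semisimple blocks over a perfect field. For a stable equivalence $\phi:\smd A\to\smd B$ the following are equivalent.
\begin{enumerate}
\item The functors $\phi\Omega$ and $\Omega\phi$ are isomorphic.
\item The restrictions of $\phi\Omega$ and $\Omega\phi$ to $\cV_A$ are isomorphic.
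\item $\phi$ is of Morita type.
\item $\phi$ lifts to a standard derived equivalence.
\end{enumerate}
If $A$ and $B$ have no nodes, then every stable equivalence satisfies these conditions.
\end{Thm}

We also extend Theorem \ref{known}(2) to perfect fields.

\begin{Thm}\label{frob}
Let $A$ and $B$ be algebras without semisimple blocks over a perfect field, with $A$ Frobenius-finite. Then every stable equivalence of Morita type between them lifts to a standard derived equivalence.
\end{Thm}

\begin{Rem}
(1) For every imperfect field there is a triangle equivalence between the stable categories of two RFS algebras without nodes which satisfies neither (3) nor (4) of Theorem \ref{main} (Proposition \ref{imperfect}). So the theorem holds over a field exactly when the field is perfect.

(2) In the presence of nodes, condition (2) can fail \cite[Remark 1.3(1)]{LL}. If $k$ is algebraically closed, it only asks that $\phi\Omega U\cong\Omega\phi U$ for the indecomposables $U$ in $\cV_A$. Over other fields naturality matters (Example \ref{natural}).

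(3) In infinite type, (3) does not imply (4); local symmetric algebras give counterexamples, see \cite{Dug2}. We do not know whether (1) implies (3) in infinite type.
\end{Rem}

The proof has two independent parts. In the first we lift $\phi$ to an exact functor between the module categories. Li and Liu \cite[Lemmas 3.2 and 3.3]{LL}, refining \cite[Proposition 3.3]{As2}, correct a single mesh relation by factoring its error through an epimorphism. We turn this idea into a vanishing result for the Hochschild cohomology of the Auslander algebra, which treats all relations at once. We also prescribe the tops of the lifted modules, so that $\phi$ need not preserve simple modules. Hochschild cohomology was used in a different way by Muro \cite{Mur} to prove uniqueness of enhancements of finite triangulated categories. In the second part we show that a stable equivalence of Morita type between RFS algebras sends some simple module to a simple module, after composition with a derived equivalence. A reduction theorem of Hu and Xi then allows an induction.

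Section 2 collects facts on almost split sequences and bimodules. Sections 3 and 4 contain the two parts just described. Theorems \ref{main} and \ref{frob} are proved in Section 5. As a by-product we answer, in finite type, a question of Mart\'inez-Villa (Corollary \ref{rigid}). Appendix A contains the counterexamples.

\section{Almost split sequences and projective bimodules}

We write $\underline a$ for the stable class of a map $a$, and $(-)^\vee$ for $\Hom_k(-,k)$. Values of stable equivalences and of $\Omega$ are taken without projective summands when this matters. We refer to \cite{ARS} for Auslander--Reiten theory, and use two elementary facts freely.

First, a surjection which is a stable isomorphism splits and has projective kernel. Second, a map between indecomposable nonprojective modules which factors through a projective lies in the square of the radical of $\md A$. Hence irreducible maps between such modules stay irreducible in $\smd A$, and minimal right almost split maps ending at nonprojective modules stay minimal right almost split. The next lemma is well known; compare \cite{AR6}.

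\begin{Lem}\label{ass}
Let $0\to X\xrightarrow{f}E\xrightarrow{g}U\to0$ be an almost split sequence in $\md A$.
\begin{enumerate}
\item $E$ is projective if and only if every radical morphism to $U$ in $\smd A$ is zero. In this case $X=\Omega U$ is simple, and extending endomorphisms of $U$ to the sequence gives an algebra isomorphism $\omega_U:\sEnd_A(U)\to\End_A(X)$.
\item If $X$ is simple and projective, then $E$ is projective.
\item If $E$ is not projective, then $X$ is projective if and only if $\underline g$ is a monomorphism in $\smd A$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The first assertion holds because $\underline g$ is minimal right almost split. Let $E$ be projective. Then $g$ is a projective cover, so $f(X)\subseteq\rad E$. A surjection from $X$ to a simple module therefore does not factor through $f$, and must be an isomorphism. Two extensions of the same stable endomorphism of $U$ differ on $X$ by a map $X\xrightarrow{f}E\to X$, which is zero. So $\omega_U$ is well defined. It is surjective since $f$ is left almost split, and injective since $\sEnd_A(U)$ is a division algebra.

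(2) A nonprojective indecomposable summand $W$ of $E$ would give an irreducible map $\tau W\to X$. Such a map can be neither injective nor surjective.

(3) If $X$ is not projective, then $\underline f\ne0$ and $\underline g\underline f=0$. If $\underline{ga}=0$, then $a$ factors through $X$ modulo maps factoring through projectives. So $\underline a=0$ when $X$ is projective.
\end{proof}

By (1), any stable equivalence restricts to an equivalence $\cV_A\to\cV_B$. We call the simple modules $X$ arising in (1) \emph{generalized nodes}. If $A$ has no semisimple block, they are the nodes together with the simple projective modules.

\begin{Lem}\label{bimod}
Let $C$ be a $B$-$B$-bimodule.
\begin{enumerate}
\item {\rm(cf.\ \cite{ARG})} If $C\otimes_B-$ is exact and sends simple modules to projective modules, then $C$ is a projective bimodule.
\item If $C$ is a projective bimodule and $i:C\to H$ is a bimodule map such that $i\otimes_BB^\vee$ is a split monomorphism of left modules, then $i$ is a split monomorphism.
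\end{enumerate}
\end{Lem}

\begin{proof}
(1) For a simple right module $S$ and a simple left module $T$ we have $\Tor_1^{B^e}(C,T\otimes_kS)\cong\Tor_1^B(S,C\otimes_BT)=0$. As $k$ is perfect, every simple bimodule is a summand of some $T\otimes_kS$.

(2) There is an isomorphism $\Hom_{B^e}(H,B\otimes_kB)\cong\Hom_B(H\otimes_BB^\vee,B)$, natural in $H$. So every map from $C$ to a free bimodule extends along $i$. Apply this to a split embedding of $C$.
\end{proof}

\section{A technical result on lifting stable equivalences to exact functors}

In this section $A$ and $B$ are representation-finite and have no semisimple blocks. A \emph{bimodule over $\md A$} is a $k$-bilinear functor $H:(\md A)^{\rm op}\times\md A\to\md k$. This is the same as a bimodule over the Auslander algebra of $A$, and $\HH^n(H)$ denotes the Hochschild cohomology of that algebra with coefficients in $H$. We compute it on a skeleton of the category of indecomposable modules, and extend functors and derivations additively.

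\begin{Lem}\label{vanish}
Suppose that $H(X,-)$ preserves surjections for every $X$. Then $\HH^2(H)=0$.
\end{Lem}

\begin{proof}
For functors $L,L':\md A\to\md k$, let $\Hom_k(L,L')$ be the bimodule $(X,Y)\mapsto\Hom_k(LX,L'Y)$. Then $\HH^n(\Hom_k(L,L'))=\Ext^n(L,L')$. The functor $L$ has a projective resolution
\[0\to\Hom_A(X_2,-)\to\Hom_A(X_1,-)\to\Hom_A(X_0,-)\to L\to0\]
with $X_0\to X_1\to X_2\to0$ exact. Hence $\Ext^3(L,L')=0$, and $\Ext^2(L,L')$ is the cokernel of $L'X_1\to L'X_2$. This cokernel vanishes if $L'$ preserves surjections.

As $k$ is perfect, every simple bimodule is a summand of some $\Hom_k(L,L')$. So $\HH^3$ vanishes on all bimodules, and $\HH^2$ is right exact. Finally, $H$ is a quotient of the finite sum
\[\bigoplus_X\Hom_A(-,X)\otimes_kH(X,-)=\bigoplus_X\Hom_k\bigl(\Hom_A(-,X)^\vee,H(X,-)\bigr)\]
over the indecomposable $X$, on which $\HH^2$ vanishes.
\end{proof}

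For $n\ge1$ let $\cJ_n$ be the ideal of $\md B$ formed by the composites $Y\to Q\to Y'$ in which $Q$ is projective and the first map has image in $\rad^nQ$. Then $\cJ_m\cJ_n\subseteq\cJ_{m+n}$, and $\cJ_n=0$ for large $n$. Put $\cJ=\cJ_1$. Maps in $\cJ$ induce zero on tops, so it makes sense to call a morphism of $\md B/\cJ$ surjective.

\begin{Lem}\label{lift}
Every functor $F_1:\md A\to\md B/\cJ$ which preserves surjections lifts to a functor $F:\md A\to\md B$.
\end{Lem}

\begin{proof}
Suppose that $F_1$ has been lifted to $F_n:\md A\to\md B/\cJ_n$. The formula $H(X,Y)=(\cJ_n/\cJ_{n+1})(F_1X,F_1Y)$ defines a bimodule over $\md A$. A map from a projective module lifts along any surjection, so $H(X,-)$ preserves surjections.

Choose linear lifts $\widetilde F$ of $F_n$ to $\md B/\cJ_{n+1}$ on the Hom spaces between indecomposables. Then $(b,a)\mapsto\widetilde F(b)\widetilde F(a)-\widetilde F(ba)$ is a $2$-cocycle with values in $H$. By Lemma \ref{vanish} it is the coboundary of a $1$-cochain. Subtracting this cochain makes $\widetilde F$ multiplicative. Identities then go to idempotents congruent to the identity modulo a nilpotent ideal, hence to identities. This gives $F_{n+1}$, and the process terminates.
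\end{proof}

Next we describe $\md B/\cJ$. The letter $T$ runs through representatives of the simple $B$-modules. Put $D_T=\End_B(T)$, $\Sigma=\bigoplus T$ and $D=\prod D_T=\End_B(\Sigma)$. Let $\cT$ be the category of triples $(Y,L,c)$, where $Y\in\smd B$, $L\in\md D$, and $c:L\to\sHom_B(Y,\Sigma)$ is a surjective $D$-linear map. A morphism $(Y,L,c)\to(Y',L',c')$ is a pair of morphisms $u:Y\to Y'$ and $v:L'\to L$ with $cv=u^*c'$.

\begin{Lem}\label{triples}
The functor $Y\mapsto(Y,\Hom_B(Y,\Sigma),\mathrm{can})$ induces an equivalence $\md B/\cJ\to\cT$.
\end{Lem}

\begin{proof}
Suppose that $Y$ has no projective summand. Every map from $Y$ to a projective module has image in the radical. So $\Hom_B(Y,\Sigma)=\sHom_B(Y,\Sigma)$, and $\cJ(Y,Y')$ consists of all maps factoring through projectives. A morphism $(u,v)$ out of the triple of $Y$ is then the same as its component $u$. Thus the functor is bijective on morphisms starting at $Y$.

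Suppose that $Y$ is projective. A morphism from its triple to that of $Y'$ is a $D$-linear map $\Hom_B(Y',\Sigma)\to\Hom_B(Y,\Sigma)$, that is, a map $\Top Y\to\Top Y'$. Since $\cJ(Y,Y')=\Hom_B(Y,\rad Y')$, the functor is again bijective on morphisms. So it is fully faithful.

Given $(Y,L,c)$, take $Y$ without projective summands and choose a projective $Q$ with $\Hom_B(Q,\Sigma)\cong\ker c$. As $D$ is semisimple, the triple is isomorphic to that of $Y\oplus Q$.
\end{proof}

We come to the main result of this section.

\begin{Prop}\label{morita}
Let $\phi:\smd A\to\smd B$ be a stable equivalence such that $\phi\Omega$ and $\Omega\phi$ are isomorphic on $\cV_A$. Then $\phi$ is of Morita type.
\end{Prop}

\begin{proof}
In Steps 1 and 2 we construct a functor $F:\md A\to\md B$ inducing $\phi$. In Steps 3--5 we make it exact. In Step 6 we show that $F$ and its right adjoint give a stable equivalence of Morita type.

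\medskip\noindent\emph{Step 1: The preimages of the simple modules.}
For every $T$ we choose an indecomposable $A$-module $Z_T$, an algebra map $\rho_T:D_T\to\End_A(Z_T)$ which is an isomorphism modulo the radical, and a stable isomorphism $\theta_T:\phi Z_T\to T$, such that
\begin{equation}\label{theta}
\theta_T\,\phi(\underline{\rho_Td})=\underline d\,\theta_T\qquad(d\in D_T).
\end{equation}

If $T$ is a generalized node, write $T=\Omega V$ and $V=\phi U$ with $U\in\cV_A$ indecomposable. Put $Z_T=\Omega U$, and define $\rho_T$ by
\begin{equation}\label{rho}
\rho_T\bigl(\omega_V(\phi\underline u)\bigr)=\omega_U(\underline u)\qquad(u\in\End_A(U)).
\end{equation}
Let $\theta_T$ be the given isomorphism $\phi\Omega U\to\Omega\phi U$. Its naturality gives \eqref{theta}.

Otherwise $T$ is not projective. Choose an indecomposable $Z_T$ and an isomorphism $\theta_T:\phi Z_T\to T$. This identifies $\sEnd_A(Z_T)$ with $\sEnd_B(T)=D_T$. By the Wedderburn--Malcev theorem the surjection $\End_A(Z_T)\to D_T$ has an algebra section $\rho_T$.

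The modules $Z_T$ are pairwise nonisomorphic, and they include all generalized nodes of $A$. The module $Z_T$ is projective if and only if $T$ is, and in that case it is simple.

\medskip\noindent\emph{Step 2: A first lift.}
Put $Z=\bigoplus Z_T$ and $\theta=\bigoplus\theta_T$. The assignment
\[X\longmapsto\bigl(\phi X,\ \Hom_A(X,Z),\ z\mapsto\theta\,\phi(\underline z)\bigr)\]
is a functor $\md A\to\cT$ by \eqref{theta}. Since $\Hom_A(-,Z)$ turns surjections into injections, the corresponding functor to $\md B/\cJ$ preserves surjections. Lemma \ref{lift} lifts it to a functor $F:\md A\to\md B$. We identify the induced functor on stable categories with $\phi$.

Let $\eps_T:FZ_T\to T$ correspond to the identity of $Z_T$. Then $\underline{\eps_T}=\theta_T$ and $\eps_TF(\rho_Td)=d\eps_T$, and
\begin{equation}\label{adj}
\Hom_A(X,Z_T)\longrightarrow\Hom_B(FX,T),\quad z\mapsto\eps_TF(z),\quad\text{is bijective for all }X.
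\end{equation}
Call a functor \emph{adapted} if it agrees with $F$ on objects, and on morphisms modulo $\cJ$. Every adapted functor has the properties just listed, and preserves projective modules and surjections. Note that $\eps_T$ is a surjective stable isomorphism, so its kernel is projective.

\medskip\noindent\emph{Step 3: The image of an almost split sequence under an adapted functor $F$.}
Consider almost split sequences
\[\eta:\ 0\to X\xrightarrow{f}E\xrightarrow{g}U\to0,\qquad\eta':\ 0\to Y\to E'\to V\to0,\qquad V=\phi U.\]
Put $K=\ker F(g)$, and let $\psi:FX\to K$ be induced by $F(f)$. As $F(g)$ is surjective, $F\eta$ is exact if and only if $\psi$ is bijective.

\smallskip\noindent\emph{Step 3.1: The sequence $0\to K\to FE\to FU\to0$ is the direct sum of $\eta'$ and a split sequence of projectives.}
Write $FU=V\oplus Q_0$ with $Q_0$ projective, so that the projection $j:FU\to V$ represents the identification of Step 2. Splitting off $Q_0$ from $F(g)$ leaves a surjection $g_1:E_1\to V$ whose stable class is minimal right almost split. Maps from projectives to $V$ factor through $g_1$, so $g_1$ is right almost split in $\md B$. Thus $E_1=E'\oplus Q$ with $g_1(Q)=0$, and $Q$ is projective by the minimality of $\underline{g_1}$. In particular $K=Y\oplus Q$. Let $\pi:K\to Y$ be the projection.

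\smallskip\noindent\emph{Step 3.2: The modules $FX$ and $K$ are stably isomorphic, and $Y\cong T$ if and only if $X\cong Z_T$. If $E$ is not projective, then $\psi$ is a stable isomorphism.}
If $E$ is projective, this follows from Step 1. Otherwise $E'$ is not projective, and by Lemma \ref{ass}(3) the module $X$ is projective if and only if $Y$ is. If both are projective, neither is simple by Lemma \ref{ass}(2), and the claims are clear.

Suppose that neither is projective. Then $\underline f$ is not in the square of the radical of $\smd A$, and the same holds for $\underline{F(f)}$ in $\smd B$. Now $F(f)$ is $\psi$ followed by the inclusion $K\to FE$, which is stably radical. So $\underline\psi$ is a nonradical morphism between the indecomposable objects $\phi X$ and $Y$. It is therefore an isomorphism, and the claims follow.

\smallskip\noindent\emph{Step 3.3: Comparison of tops.}
Fix $T$. Let $I_K\subseteq\Hom_B(K,T)$ and $I_X\subseteq\Hom_B(FX,T)$ be the images of $\Hom_B(FE,T)$. Both are the quotient of $\Hom_B(FE,T)$ by $\Hom_B(FU,T)$; for $I_X$ this uses \eqref{adj}. So $\psi^*$ restricts to a bijection $I_K\to I_X$. By Step 3.1 and \eqref{adj},
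\[I_K=\rad_B(Y,T)\oplus\Hom_B(Q,T),\qquad I_X=\eps_TF\bigl(\rad_A(X,Z_T)\bigr).\]
If $Y\not\cong T$, both subspaces are the whole space, and $\psi^*$ is bijective. If $Y=T$, both have codimension one over $D_T$, and $\psi^*$ is bijective if and only if $\pi\psi\notin I_X$.

In particular $FX$ and $K$ have isomorphic tops. They are also stably isomorphic, so $FX\cong K$. Hence $\psi$ is bijective as soon as it is injective, or surjective on tops.

Suppose that $E$ is not projective. If $Y=T$ is simple, then it is not projective, so $\pi\psi$ is stably nonzero by Step 3.2. The elements of $I_X$ are stably zero, because $\sEnd_A(Z_T)$ is a division algebra. So $\psi$ is bijective whether or not $Y$ is simple, and $F\eta$ is exact.

Suppose that $E$ is projective. Then $Y=T$ and $X=Z_T$ are simple, and $I_X=0=I_K$ for this $T$. In this case
\begin{equation}\label{good}
F\eta\text{ is exact}\iff F(f)\text{ is injective}\iff\pi\psi\ne0.
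\end{equation}

\medskip\noindent\emph{Step 4: Correction at a generalized node.}
Keep the notation of Step 3, with $E$ projective, $Y=T$ and $X=Z_T$, and suppose that $\pi\psi=0$. We construct an adapted functor $F'$ such that $F'\eta$ is exact and $F'$ agrees with $F$ on all maps starting at the other generalized nodes.

\smallskip\noindent\emph{Step 4.1: An equivariant section of $\pi$.}
For $d\in D_T$, choose an endomorphism $(\rho_Td,d',u)$ of $\eta$. The map $d'$ is unique modulo maps factoring through $g$. So $d\mapsto F(d')|_K$ is an action of $D_T$ on $K$.

Choose an endomorphism $(d,d'',v)$ of $\eta'$. By \eqref{rho}, the map $jF(u)-vj$ factors through a projective, hence through $E'\to V$. It is the right-hand component of a morphism from the sequence of Step 3.1 to $\eta'$, whose left-hand component is $\pi F(d')|_K-d\pi$. This component therefore extends to $FE$, so it lies in $I_K=0$.

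It follows that $\pi_*:\Hom_B(T,K)\to D_T$ is a surjection of $D_T$-bimodules. It splits because $D_T$ is separable. We obtain $\kappa:T\to K\subseteq FE$ with
\begin{equation}\label{kappa}
\pi\kappa=1,\qquad F(g)\kappa=0,\qquad F(d')\kappa=\kappa d\quad(d\in D_T).
\end{equation}
As $I_K=0$, the map $\kappa:T\to FE$ has no retraction, so it is radical.

\smallskip\noindent\emph{Step 4.2: A derivation.}
Let $R=\rad_B(T,F-)$. This functor is a quotient of $\Hom_B(E',F-)$ with $E'$ projective, so it preserves surjections. Define bimodules $H'\subseteq H$ over $\md A$ by
\[H(W,W')=R(W')\otimes_{D_T}\Hom_A(W,X),\qquad H'(W,W')=R(W')\otimes_{D_T}\rad_A(W,X),\]
where $D_T$ acts on $X$ through $\rho_T$. Put $\overline H=H/H'$. Then $\overline H(X,-)=H(X,-)=R$, and $\overline H(W,-)=0$ for every other indecomposable $W$.

A radical map $a:X\to W'$ has the form $a'f$, where $a'$ is unique modulo maps factoring through $g$. So $\lambda(a)=F(a')\kappa$ defines a natural transformation $\lambda:\rad_A(X,-)\to R$. By \eqref{kappa} it satisfies $\lambda(a\,\rho_Td)=\lambda(a)d$.

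For a map $a:W\to W'$ between indecomposables, put $\overline\delta(a)=\lambda(a)$ if $W=X\ne W'$, and $\overline\delta(a)=0$ otherwise. We check that $\overline\delta(ba)=b\,\overline\delta(a)+\overline\delta(b)\,a$ in $\overline H$. If $W\ne X$, all terms vanish. If $W=X\ne W'$, this is the naturality of $\lambda$, together with $\rad_A(X,X)=0$ when $b$ ends at $X$. If $W=W'=X$, it is the $D_T$-linearity of $\lambda$. So $\overline\delta$ is a derivation.

By Lemma \ref{vanish} we have $\HH^2(H')=0$. Hence $\overline\delta$ lifts to a derivation $\delta$ with values in $H$.

\smallskip\noindent\emph{Step 4.3: The new functor.}
Define a bimodule map $\mu:H\to\Hom_B(F-,F-)$ by $\mu(r\otimes z)=r\eps_TF(z)$. Its values lie in $\cJ$, because $r$ factors through $T\to E'$, which has image in $\rad E'$. The composite of any two of its values is zero, because it involves a radical endomorphism of $T$. So $F'=F+\mu\delta$ is an adapted functor. If $X'$ is another generalized node, then $H(X',-)=0$, and $F'$ agrees with $F$ on maps starting at $X'$.

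Since $H'(X,-)=0$, we have $F'(f)=F(f)+\kappa\eps_T$. This is the map $\psi'=\psi+\kappa\eps_T:FX\to K$ followed by the inclusion $K\to FE$. On $\Hom_B(K,T')$ with $T'\ne T$ we have $\psi'^*=\psi^*$, which is bijective. On $\Hom_B(K,T)=D_T\pi$ the map $\psi'^*$ is injective, because $\pi\psi'=\eps_T$. So $\psi'$ is surjective, and hence bijective. Thus $F'(f)$ is injective, and \eqref{good} for $F'$ shows that $F'\eta$ is exact.

\medskip\noindent\emph{Step 5: Exactness.}
Apply Step 4 to the generalized nodes one at a time. By \eqref{good}, no correction destroys an earlier one. We obtain an adapted functor, again called $F$, which is exact on all almost split sequences.

For an exact sequence $\xi:0\to W_2\to W_1\to W_0\to0$ in $\md A$, let $\xi^*$ be the cokernel of $\Hom_A(-,W_1)\to\Hom_A(-,W_0)$. In the category of contravariant functors, $\Ext^*(\xi^*,(F-)^\vee)$ is the cohomology of the complex $(F\xi)^\vee$. The functor $\xi^*$ has finite length and vanishes on projectives. So its composition factors are the simple functors $\eta^*$ with $\eta$ almost split. The Ext groups vanish for these, hence for $\xi^*$. Therefore $F$ is exact.

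\medskip\noindent\emph{Step 6: The bimodules.}
We have $F\cong N\otimes_A-$, where $N=FA$ is projective on each side. Put $M=\Hom_B(N,B)$. The right adjoint $G=\Hom_B(N,-)\cong M\otimes_B-$ is exact. By \eqref{adj} we have $GT\cong Z_T$, and the counit $FGT\to T$ is identified with $\eps_T$. It is surjective with projective kernel.

By induction on length, the counit is surjective on all modules. Its kernel is then an exact functor $C\otimes_B-$, and $C$ is a projective bimodule by Lemma \ref{bimod}(1). If $Q$ is projective, then $FGQ$ is an extension of projectives. So $\phi(GQ)=0$, and $GQ$ is projective. In particular $M$ is projective on each side.

The adjunction now passes to the stable categories. Since $\phi$ is an equivalence, the unit and the counit are stable isomorphisms. So the counit splits on every module, and Lemma \ref{bimod}(2) gives $N\otimes_AM\cong B\oplus C$.

We claim that the unit $S\to GFS$ is a split monomorphism with projective cokernel for every simple $A$-module $S$. If $S$ is not projective, this holds because the unit is a stable isomorphism. If $S$ is projective, then $S\cong Z_T\cong GT$ for some $T$. The unit then splits by the triangle identity, and $GFS$ is projective.

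By induction on length, the unit is injective on all modules. Its cokernel is an exact functor $C'\otimes_A-$, and $C'$ is a projective bimodule by Lemma \ref{bimod}(1). Hence $M\otimes_BN\cong A\oplus C'$.
\end{proof}

\section{A technical result on simple modules over RFS algebras}

Suppose first that $k$ is algebraically closed and that $\Lambda$ is an indecomposable RFS algebra. By Riedtmann \cite{Rie}, its stable AR-quiver ${}_s\Gamma_\Lambda$ is $\ZZ\Delta/\Pi$, where the \emph{tree class} $\Delta$ is of type $A_n$, $D_n$, $E_6$, $E_7$ or $E_8$. Moreover, the projection $p:\ZZ\Delta\to{}_s\Gamma_\Lambda$ extends to a functor from the mesh category $k(\ZZ\Delta)$ to $\smd\Lambda$. This functor sends arrows to irreducible maps and induces bijections
\begin{equation}\label{cover}
\bigoplus_{py=Y}k(\ZZ\Delta)(x,y)\cong\sHom_\Lambda(px,Y).
\end{equation}
Isomorphisms between stable AR-quivers lift to their universal covers $\ZZ\Delta$.

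The category $k(\ZZ\Delta)$ is the category of indecomposables of $D^b(k\Delta)$ \cite{Hap}. Let $h$ be the Coxeter number of $\Delta$, and let $s$ be the permutation of the vertices given by the Serre functor. Nonzero paths have length at most $h-2$, there is a nonzero path of length $h-2$ from $x$ to $sx$, and $s^2=\tau^{2-h}$; see \cite[Section 1]{BLR}. By \eqref{cover}, the image of that path lies in the socle of $\sHom_\Lambda(px,-)$. So $p(sx)=\tau\Omega^{-1}(px)$. Since $\tau=\Omega^2\nu$, it follows that
\begin{equation}\label{period}
\nu=\tau^{1-h}\quad\text{on the vertices of }{}_s\Gamma_\Lambda.
\end{equation}

In types $A_n$ and $D_n$ we label the vertices of $\ZZ\Delta$ by pairs $(i,j)$, with arrows $(i,j)\to(i,j')\to(i+1,j)$ whenever $j<j'$ are neighbours in $\Delta$. Here $\Delta$ is the chain $1,\dots,n$ in type $A_n$. In type $D_n$ it is the chain $1,\dots,n-2$ with both $n-1$ and $n$ attached to $n-2$.

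Define the \emph{height} of $(i,j)$ to be $\min(j,n+1-j)$ in type $A_n$, and $\min(j,n-1)$ in type $D_n$ with $n\ge5$. Heights are invariant under automorphisms, so they are defined on ${}_s\Gamma_\Lambda$. The modules of height $1$ form a single orbit under the group generated by $\tau$ and $\Omega$. This is clear in type $D_n$, and in type $A_n$ it follows from $s(i,1)=(i,n)$.

The counting of lengths in the next proof is close to an argument of Kawata \cite{Kaw} for group algebras.

\begin{Lem}\label{rim}
If $\Delta=A_n$, or $\Delta=D_n$ with $n\ge5$, then $\Lambda$ has a simple module of height $1$.
\end{Lem}

\begin{proof}
Let $q$ be the least height of a simple module, and suppose that $q\ge2$. As $\Omega$ preserves heights, the radicals of the indecomposable projectives have height at least $q$. So an almost split sequence starting at a module of height less than $q$ has no projective summand in its middle term.

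Let $l(i,j)$ be the length of $p(i,j)$. Adding lengths along these sequences gives, by induction on $j$,
\[l(i,j)=l(i,1)+l(i+1,1)+\dots+l(i+j-1,1)\ge j\]
for $j\le q$ in type $A_n$, and for $j\le\min(q,n-2)$ in type $D_n$. In type $A_n$ the same argument applies from the other boundary. So no module of height $q$ is simple, which is a contradiction, unless $\Delta=D_n$ and $q=n-1$.

In that case every simple module has height $n-1$, and $l(i,n-2)\ge n-2\ge3$. The only vertices of height $n-1$ which receive a nonzero morphism from $(i,1)$ in $k(\ZZ D_n)$ are $(i,n-1)$ and $(i,n)$. The module $p(i,1)$ has a stably nonzero map onto a simple module. So by \eqref{cover}, one of $p(i,n-1)$ and $p(i,n)$ is simple for each $i$.

Let $\{c,c'\}=\{n-1,n\}$ with $p(0,c)$ simple. The path $(0,c)\to(1,n-2)\to(1,c')$ gives a nonzero radical map, so $p(1,c')$ is not simple. Hence $p(1,c)$ is simple. The almost split sequence from $p(0,c)$ to $p(1,c)$ then has a middle term of length $2$. This contradicts $l(1,n-2)\ge3$.
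\end{proof}

\begin{Lem}\label{prime}
Let $\Delta$ be $D_4$, $E_6$, $E_7$ or $E_8$, and let $\gamma$ be an automorphism of the translation quiver ${}_s\Gamma_\Lambda$ which permutes the simple modules. Then $\rad_\Lambda(X,\gamma X)=0$ for every indecomposable nonprojective module $X$.
\end{Lem}

\begin{proof}
The number $m=h-1$ is one of the primes $5,11,17,29$. Choose a function $\pos$ from the vertices of $\ZZ\Delta$ to $\ZZ$ which increases by $1$ along every arrow. Each automorphism of $\ZZ\Delta$ has the form $\tau^r\sigma$, where $\sigma$ comes from a graph automorphism of $\Delta$. Thus $\sigma^6=1$, and $\sigma$ commutes with $\tau$ and preserves $\pos$.

Suppose that $\tau^r\sigma$ preserves the set of vertices lying over simple modules. Then so does $\tau^{6r}$, and so does $\tau^m$ by \eqref{period}. If $m\nmid r$, it follows that $\tau$ permutes the simple modules. The formula $\Ext^1_\Lambda(S,S')\cong\sHom_\Lambda(S',\tau S)^\vee$ then shows that the quiver of $\Lambda$ is an oriented cycle. So $\Lambda$ is a Nakayama algebra, which has tree class $A_n$. This contradiction proves that $m\mid r$.

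Apply this to the elements of $\Pi$ and to a lift of $\gamma$. We find that $\pos$ induces a $\gamma$-invariant function from the vertices of ${}_s\Gamma_\Lambda$ to $\ZZ/2m\ZZ$. By \eqref{cover}, a nonzero stable map between indecomposables increases this function by one of $0,1,\dots,m-1$. The increase is $0$ only for an isomorphism.

Let $a:X\to\gamma X$ be nonzero, and let $I$ be an indecomposable summand of its image. None of $X$, $I$, $\gamma X$ is projective. So the surjection $X\to I$ and the injection $I\to\gamma X$ are both stably nonzero. The two increases have a sum which is at most $2m-2$ and is divisible by $2m$. Hence both maps are isomorphisms, and so is $a$.
\end{proof}

We return to an arbitrary perfect field. A \emph{semibrick} is a set of pairwise Hom-orthogonal modules whose endomorphism algebras are division algebras. A stable equivalence of Morita type between self-injective algebras is a triangle equivalence. It therefore commutes with $\Omega$, with the Serre functor $\Omega\nu$, and with $\nu$ and $\tau$.

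\begin{Prop}\label{semibrick}
Let $\phi:\smd B\to\smd A$ be a stable equivalence of Morita type between nonzero RFS algebras. Then there are a simple $B$-module $T$ and an integer $r$ such that the isomorphism classes of the modules $\nu^i\Omega^r\phi T$ $(i\in\ZZ)$ form a semibrick.
\end{Prop}

\begin{proof}
A bar denotes extension of scalars to an algebraic closure $\bar k$. Since $k$ is perfect, this extension commutes with taking radicals, and $\bar A$ and $\bar B$ are RFS algebras \cite{JL}. If $X$ is indecomposable, the Galois group acts transitively on the simple factors of $(\End X/\rad\End X)\otimes_k\bar k$. So the indecomposable summands of $\bar X$ are Galois conjugate.

The bimodules defining $\phi$ give a stable equivalence $\bar\phi$ of Morita type, and hence an isomorphism of stable AR-quivers. Choose a block $\Lambda'$ of $\bar B$, and let $\Lambda$ be the corresponding block of $\bar A$. They have the same tree class $\Delta$.

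Suppose that $\Delta=A_n$, or $\Delta=D_n$ with $n\ge5$. By Lemma \ref{rim} there are simple modules $T_0$ over $\Lambda'$ and $S_0$ over $\Lambda$, both of height $1$. Then $\bar\phi T_0$ has height $1$, so $\tau^i\Omega^j\bar\phi T_0\cong S_0$ for some $i$ and $j$. Put $r=2i+j$. Then $\Omega^r\bar\phi T_0\cong\nu^{-i}S_0$ is simple. Let $T$ be the simple $B$-module such that $T_0$ is a summand of $\bar T$, and put $X=\Omega^r\phi T$. One summand of $\bar X$ is simple, so all its indecomposable summands are. Hence $X$ is simple, and its $\nu$-orbit is a semibrick.

In the remaining cases take $r=0$, any simple $\Lambda'$-module $T_0$, and $T$ as before. Let $Y$ be the direct sum of the distinct modules $\nu^i\phi T$, and put $X_0=\bar\phi T_0$. Every indecomposable summand of $\bar Y$ has the form $\gamma X_0$, with $\gamma$ in the group generated by $\nu$ and the Galois twists. These are additive self-equivalences of $\md\bar A$, so they preserve simple modules and almost split sequences.

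If $\gamma X_0$ is not in the block $\Lambda$, then $\Hom(X_0,\gamma X_0)=0$. If it is, then $\rad(X_0,\gamma X_0)=0$ by Lemma \ref{prime}. It follows that $\rad(\gamma X_0,\gamma'X_0)=0$ for all $\gamma$ and $\gamma'$. So $\End_{\bar A}(\bar Y)=\End_A(Y)\otimes_k\bar k$ is semisimple. Hence $\End_A(Y)$ is semisimple, as required.
\end{proof}

\begin{Lem}\label{tilt}
Let $A$ be an RFS algebra and $\cS$ a $\nu$-stable semibrick in $\md A$. Then there are an RFS algebra $A'$ and a standard derived equivalence $D^b(A)\to D^b(A')$ which sends every member of $\cS$ to a simple module.
\end{Lem}

\begin{proof}
The smallest torsion class containing $\cS$ is functorially finite, since $A$ is representation-finite. By Asai's bijections \cite{Asai}, which hold over any field, there is a unique basic two-term silting complex $P$ such that this torsion class is $\operatorname{Fac}H^0(P)$. Moreover, the members of $\cS$ are simple objects of the heart $\{W\mid\Hom(P,W[i])=0\text{ for }i\ne0\}$.

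Uniqueness gives $\nu P\cong P$. Hence $\Hom(P,P[i])\cong\Hom(P,P[-i])^\vee=0$ for $i<0$, so $P$ is a tilting complex. The isomorphism $\Hom(P,P)^\vee\cong\Hom(P,\nu P)$ shows that $A'=\End(P)^{\rm op}$ is self-injective. By \cite{Ric} there is a standard derived equivalence sending $P$ to $A'$, and it identifies the heart with $\md A'$. The algebra $A'$ is derived and stably equivalent to $A$, so it is an RFS algebra.
\end{proof}

\section{Proof of the main result}

An idempotent $e\in A$ is \emph{$\nu$-stable} if $\add\nu(Ae)=\add Ae$. We need the following results of Hu and Xi, taken from Sections 2.3 and 3 and Theorem 1.3 of \cite{HX2}. They hold over perfect fields and do not depend on Theorem \ref{known}. Part (1) goes back to Linckelmann \cite{Lin} and Liu \cite{Liu}.

\begin{Thm}[\cite{HX2}]\label{HX}
Let $\phi:\smd A\to\smd B$ be a stable equivalence of Morita type between algebras without semisimple blocks. Call a pair of $\nu$-stable idempotents $e\in A$, $f\in B$ \emph{matching} if $\phi$ sends each simple module killed by $e$ to a simple module killed by $f$, up to stable isomorphism, and likewise for $\phi^{-1}$.
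\begin{enumerate}
\item If $\phi$ sends every simple module to a simple module up to stable isomorphism, then it is induced by a Morita equivalence.
\item A matching pair exists.
\item For a matching pair, $eAe$ and $fBf$ are self-injective without semisimple blocks, and $\phi$ restricts to a stable equivalence $\phi_1:\smd eAe\to\smd fBf$ of Morita type. If $\phi_1$ lifts to a derived equivalence, then so does $\phi$.
\end{enumerate}
\end{Thm}

For (2), take defining bimodules without projective summands and write $M\otimes_BN\cong A\oplus P$ and $N\otimes_AM\cong B\oplus Q$. By \cite[Lemma 3.1]{HX2}, idempotents with $\add Ae=\add{}_AP$ and $\add Bf=\add{}_BQ$ are matching.

\begin{Prop}\label{rfs}
Every stable equivalence $\phi:\smd B\to\smd A$ of Morita type between RFS algebras lifts to a derived equivalence.
\end{Prop}

\begin{proof}
We use induction on the number of simple $B$-modules. Choose $T$ and $r$ as in Proposition \ref{semibrick}, and apply Lemma \ref{tilt} to the resulting semibrick. This gives a stable equivalence $\chi:\smd A\to\smd A'$ of Morita type, induced by a derived equivalence, such that $\phi'=\chi\Omega^r\phi$ sends every $\nu^iT$ to a simple module. Since $\Omega$ is induced by a shift, it suffices to lift $\phi'$.

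Choose idempotents $f\in B$ and $e\in A'$ which kill exactly the simple modules $\nu^iT$ and $\nu^i\phi'T$ respectively. They are $\nu$-stable and form a matching pair. If one of them is zero, Theorem \ref{HX}(1) applies to $\phi'$ or to its quasi-inverse.

Otherwise $fBf$ and $eA'e$ are RFS algebras, as corner algebras of representation-finite algebras are representation-finite. The algebra $fBf$ has fewer simple modules than $B$. By induction the restriction of $\phi'$ lifts, and Theorem \ref{HX}(3) lifts $\phi'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{frob}]
Let $\phi:\smd A\to\smd B$ be of Morita type, and take a matching pair $e,f$. If $e=0$, apply Theorem \ref{HX}(1). Otherwise $eAe$ is Morita equivalent to a corner of the Frobenius part of $A$, so it is an RFS algebra. So is the stably equivalent algebra $fBf$. By Proposition \ref{rfs} and Theorem \ref{HX}(3), $\phi$ is a composite of functors $\overline{\Theta_i}^{\pm1}$ with each $\Theta_i$ almost $\nu$-stable.

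By \cite[Corollary 3.5]{Ric} there are standard derived equivalences $\Theta_i'$ which agree with $\Theta_i$ on isomorphism classes of objects. They are again almost $\nu$-stable. The corresponding composite $\phi'$ of the $\overline{\Theta_i'}^{\pm1}$ is of Morita type and agrees with $\phi$ on isomorphism classes. By Theorem \ref{HX}(1), $\phi'^{-1}\phi$ is induced by a Morita equivalence. Hence $\phi$ lifts to a standard derived equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (1)$\Rightarrow$(2) is trivial, and (2)$\Rightarrow$(3) is Proposition \ref{morita}. Representation-finite algebras are Frobenius-finite, so (3)$\Rightarrow$(4) follows from Theorem \ref{frob}. The implication (4)$\Rightarrow$(3) was recalled after Definition \ref{def-lift}. An exact functor which preserves projectives commutes with $\Omega$ on the stable category, which gives (3)$\Rightarrow$(1).

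Finally, suppose that $A$ and $B$ have no nodes. Then all generalized nodes are projective, so $\Omega$ vanishes on $\cV_A$ and on $\cV_B$. Both functors in (2) are zero, and (2) holds.
\end{proof}

The nodes of an RFS algebra are the simple modules in its blocks of Loewy length $2$. So we obtain the following extension of Theorem \ref{known}(1).

\begin{Cor}
Over a perfect field, every triangle equivalence between the stable categories of two RFS algebras lifts to a standard derived equivalence. If neither algebra has a block of Loewy length $2$, the same holds for every stable equivalence.
\end{Cor}

Mart\'inez-Villa \cite{MV} asked whether an algebra with zero Frobenius part is determined by its stable category, among algebras without nodes and semisimple blocks. Chen and Xing \cite{CX} recently proved this for quadratic monomial algebras. In finite type, even the individual equivalences are rigid.

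\begin{Cor}\label{rigid}
Let $A$ and $B$ be algebras without nodes and semisimple blocks over a perfect field. Suppose that $A$ is representation-finite and has zero Frobenius part. Then every stable equivalence $\smd A\to\smd B$ is induced by a Morita equivalence.
\end{Cor}

\begin{proof}
If such an equivalence exists, $B$ is representation-finite. By Theorem \ref{main} the equivalence is of Morita type. The only $\nu$-stable idempotent of $A$ is $0$, so parts (2) and (1) of Theorem \ref{HX} apply.
\end{proof}

\appendix
\section{}

This appendix shows that the hypothesis on the field, and the naturality in Theorem \ref{main}(2), cannot be dropped. As before, all equivalences are $k$-linear.

\begin{Prop}\label{imperfect}
Let $k$ be an imperfect field. There are RFS $k$-algebras $A$ and $B$ without nodes whose stable categories are triangle equivalent, but which are neither derived equivalent nor stably equivalent of Morita type.
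\end{Prop}

\begin{proof}
Let $p$ be the characteristic of $k$, choose $a\in k\setminus k^p$, and put $f=t^p-a$ and $K=k[t]/(f)$. Let
\[A=k[t]/(f^3),\qquad B=K[x]/(x^3).\]
These are uniserial RFS algebras of Loewy length $3$, so they have no nodes.

By Cohen's structure theorem there is a ring isomorphism $\sigma:B\to A$ which sends $x$ to $f$ and induces the identity on the residue field $K$. Restriction along $\sigma$ is a triangle equivalence $\smd A\to\smd B$. Multiplication by $f$ is zero on $A/(f)$, and on $A/(f^2)$ it factors through $A$. So $f$ annihilates $\smd A$. Since $\sigma(c)-c\in(f)$ for $c\in k$, the equivalence is $k$-linear, although $\sigma$ is not.

The element $a$ has a $p$-th root in $B$. A $p$-th root in $A$ would have the form $t+fw$, but $(t+fw)^p=a+f+f^pw^p\ne a$. So the commutative $k$-algebras $A$ and $B$ are not isomorphic. As derived equivalences preserve centres, they are not derived equivalent.

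A stable equivalence of Morita type preserves the stable centre \cite[Proposition 5.4]{Bro}. For an algebra $R$, this is the quotient of the centre by the image of $\Hom_{R^e}(R,R^e)$ under multiplication $R^e\to R$. For $R=k[t]/(g)$ the image is the ideal generated by $g'$, and the construction is compatible with tensor products. For $A$ and for $B=K\otimes_kk[x]/(x^3)$ the images are thus generated by $3f^2f'$ and $3x^2f'$. Both vanish, because $f'=0$. So the stable centres are $A$ and $B$ themselves, and they are not isomorphic.
\end{proof}

\begin{Ex}\label{natural}
Let $k=\mathbb R$, $A=\mathbb C[x]/(x^2)$ and $B=\mathbb C[x;\sigma]/(x^2)$, where $\sigma$ is complex conjugation. Both stable categories are equivalent to $\md\mathbb C$, and any equivalence $\phi$ between them satisfies $\phi\Omega X\cong\Omega\phi X$ for all $X$. The centres are $A$ and $\mathbb R$, so $\phi$ does not lift to a derived equivalence.
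\end{Ex}

\end{document}
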